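\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof that almost all triple systems with independent neighborhoods are semi-bipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a triple system, the vertices that extend a given pair to an edge form the neighborhood of that pair. The system is semi-bipartite if some set of vertices contains exactly two points of each edge. Balogh and Mubayi proved that, among the triple systems on $[n]$ whose neighborhoods are all independent, only a proportion $O(2^{-n/10})$ fail to be semi-bipartite. We give a short proof of their theorem from first principles. It needs no regularity lemma, removal lemma or general container theorem, and the stability statement that it uses is proved along the way. The argument also shows that the true proportion is $2^{-(4/3+o(1))n}$.
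\end{abstract}

\section{Introduction}

Forbidding a small configuration often forces a typical large object to have a simple global form. The model result is the theorem of Erd\H os, Kleitman and Rothschild \cite{EKR} that a typical triangle-free graph is bipartite. For triple systems, also called $3$-graphs, Nagle and R\"odl \cite{NR} showed that there are $2^{\mathrm{ex}(n,F)+o(n^3)}$ systems on $[n]$ avoiding a fixed $F$. The typical structure was later found by Person and Schacht \cite{PS} when $F$ is the Fano plane, and by Balogh and Mubayi when $F$ is $\{123,124,345\}$ \cite{BM1} or $\{123,124,125,345\}$ \cite{BM}. These $3$-graph results were all obtained by the regularity method. This paper gives an elementary proof of the last one.

We identify a $3$-graph $\HH$ with its edge set. The \emph{neighborhood} of a pair $uv$ is $N(uv)=\{w:uvw\in\HH\}$, and a vertex set is \emph{independent} if no edge lies inside it. Avoiding $\{123,124,125,345\}$ means exactly that all neighborhoods are independent. For $X\subset[n]$ we always write $Y=[n]\setminus X$, and we let $\KK_X$ consist of the triples with exactly two points in $X$. A $3$-graph is \emph{semi-bipartite} if it is contained in some $\KK_X$. Each of its neighborhoods then lies in $X$ or in $Y$, and so is independent. Settling a conjecture of Mubayi and R\"odl \cite{MR}, F\"uredi, Pikhurko and Simonovits \cite{FPS1,FPS2} showed that for large $n$ the largest $3$-graphs with independent neighborhoods are semi-bipartite. They also proved the corresponding stability theorem.

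Let $\II(n)$ be the family of $3$-graphs on $[n]$ with independent neighborhoods, let $I(n)=|\II(n)|$, and let $S(n)$ count the semi-bipartite $3$-graphs on $[n]$. Balogh and Mubayi \cite{BM} proved the following, with $2^{-n/10}$ in place of $2^{-n/5}$.

\begin{theorem}\label{main}
There is a constant $C$ such that, for all $n\ge4$,
\[
(1+2^{-4n})S(n)<I(n)<(1+C\,2^{-n/5})S(n).
\]
In particular, almost every member of $\II(n)$ is semi-bipartite.
\end{theorem}

(For $n\le3$ one has $I(n)=S(n)$.) In Section~\ref{sec:sharp} we note that our proof also yields $I(n)-S(n)=2^{-(4/3+o(1))n}S(n)$.

The proof in \cite{BM} has two stages. The first finds the approximate structure, using the Frankl--R\"odl regularity lemma \cite{FR}, an embedding lemma, and the stability theorem of \cite{FPS2}. The second passes from approximate to exact structure. Today the first stage can be shortened by combining the container theorem \cite{BMS,ST} (see \cite{ST2,NP} for simpler approaches) with the hypergraph removal lemma and \cite{FPS2}. That route still quotes three substantial theorems, and it leaves the second stage as it was. We quote none of them, and we shorten both stages.

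\section{Broad proof structure}

The lower bound is a construction, given in Section~\ref{sec:lower}. For the upper bound we keep the two stages of \cite{BM}. Given $X$, call a triple \emph{consistent} if it belongs to $\KK_X$ and \emph{inconsistent} otherwise. Put
\[
\II(n,\eta)=\{\HH\in\II(n):|\HH\setminus\KK_X|\le\eta n^3\text{ for some }X\},
\qquad Z(n)=\sum_{X\subset[n]}2^{|\KK_X|}.
\]
With $b(n)=\max_X|\KK_X|$ we clearly have
\begin{equation}\label{SZ}
2^{b(n)}\le S(n)\le Z(n)\le 2^{b(n)+n}.
\end{equation}
Logarithms are to base $2$, and $h$ is the binary entropy function. We often use the standard fact that, for $0<x\le1/2$, a set of at most $m$ elements has at most $2^{h(x)m}$ subsets of size at most $xm$.

\begin{theorem}\label{rough}
For each $\eta>0$ there is $\nu>0$ such that $|\II(n)\setminus\II(n,\eta)|\le2^{(2/27-\nu)n^3}$ for large $n$.
\end{theorem}

\begin{theorem}\label{clean}
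Let $0<\eps<1/2$ satisfy $h(\eps)\le1/30$, and put $\lambda=2/3-2h(\eps)\ge3/5$. There is $\eta>0$ such that, for large $n$, the number of members of $\II(n,\eta)$ that are not semi-bipartite is at most
\[
O(2^{-2\lambda n})Z(n)+\sum_{k\in\{1,3\}}I(n-k)\,2^{(2k/9-\eps^2/3)n^2}.
\]
\end{theorem}

Theorem~\ref{rough} rests on two observations. A bounded number of greedily chosen neighborhoods suffice to build a container for $\HH$ (Section~\ref{sec:cover}). Stability, in a form that applies directly to these containers, follows from two double counts and the AM--GM inequality (Section~\ref{sec:rough}).

Theorem~\ref{clean} is proved in Section~\ref{sec:main}, where we also deduce Theorem~\ref{main}. Here several ideas come from \cite{BM}: optimal partitions, lower-density, the deletion of one or three vertices (an induction in the style of \cite{EKR}), the count of seven possibilities out of eight, and the shadow graph. The saving is that one density condition replaces four, and shows that \emph{every} neighborhood lies almost entirely in one part. We then need no bound on the number of inconsistent edges joining a vertex of $X$ to pairs in $Y$. This removes the rich edges, poor vertices and matching counts of \cite{BM}. A direct count replaces the final switching argument.

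\section{Lower bound in Theorem~\ref{main}}\label{sec:lower}

We use the construction of \cite{BM}. The complete $3$-graph on four vertices is not semi-bipartite: each vertex lies in three of the four edges, so no set meets every edge exactly once. This settles $n=4$, so let $n\ge5$.

The function $f(a)=\binom a2(n-a)$ satisfies $f(a)-f(a-1)=(a-1)(2n+2-3a)/2$. Hence $|\KK_X|=b(n)$ when $|X|=\lfloor(2n+1)/3\rfloor$. Fix such an $X$, and a set $Q$ of two vertices from $X$ and two from $Y$. The number of consistent triples with at least two points in $Q$ is
\[
4(|X|-2)+(|Y|-2)+2=n+3|X|-8<3n.
\]
Take any set of the other consistent triples, and add the four triples inside $Q$. The result is not semi-bipartite. A pair inside $Q$ has only two neighbors, and any other neighborhood lies in one of the independent sets $X$ and $Y$. So by \eqref{SZ},
\[
I(n)-S(n)>2^{b(n)-3n}\ge2^{-4n}S(n).
\]

\section{Containers from neighborhoods}\label{sec:cover}

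Call a $3$-graph on $[n]$ \emph{$\delta$-sparse} if each of its neighborhoods contains at most $\delta n^3$ of its edges. The next lemma is a container statement in the sense of \cite{BMS,ST}. Its proof uses a greedy refinement reminiscent of Frieze and Kannan \cite{FK}.

\begin{lemma}\label{cover}
For fixed $\delta>0$ there is a family of $2^{O(n^2)}$ $\delta$-sparse $3$-graphs on $[n]$ such that every $\HH\in\II(n)$ satisfies $|\HH\setminus\JJ|\le\delta n^3$ for some $\JJ$ in the family.
\end{lemma}

\begin{proof}
Choose neighborhoods $N_1,N_2,\dots$ of $\HH$, for as long as possible, so that each cube $N_i^3\subset[n]^3$ has more than $\delta^4n^3$ points outside the earlier cubes. This stops after $k\le\delta^{-4}$ steps. Let $W=[n]^3\setminus\bigcup_iN_i^3$. Since the $N_i$ are independent, $W$ contains every ordering of every edge of $\HH$. Since the process has stopped,
\[
|N(uv)^3\cap W|\le\delta^4n^3\quad\text{for every pair }uv.
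\]
The Venn diagram of $N_1,\dots,N_k$ divides $[n]$ into at most $2^k$ atoms, and $W$ is a disjoint union of boxes, each a product of three atoms. Let $M(uv)$ be the union of the atoms $A$ with $|A\cap N(uv)|\ge\delta|A|$. Then $N(uv)^3$ fills at least a fraction $\delta^3$ of each box in $M(uv)^3$. Thus
\begin{equation}\label{M}
|N(uv)\setminus M(uv)|\le\delta n\qquad\text{and}\qquad|M(uv)^3\cap W|\le\delta n^3 .
\end{equation}
Let $\JJ$ consist of the triples $uvw$ with $(u,v,w)\in W$, $w\in M(uv)$, $v\in M(uw)$ and $u\in M(vw)$. The first inequality in \eqref{M} gives $|\HH\setminus\JJ|\le\delta n^3$, and the second shows that $\JJ$ is $\delta$-sparse. Finally, $\JJ$ is determined by the sets $N_i$, which can be chosen in $2^{O(n)}$ ways, and the sets $M(uv)$, each of which can then be chosen in at most $2^{2^k}=O(1)$ ways.
\end{proof}

\section{Proof of Theorem~\ref{rough}}\label{sec:rough}

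We need the stability theorem of F\"uredi, Pikhurko and Simonovits \cite{FPS2} in a form that allows neighborhoods to contain a few edges.

\begin{lemma}\label{stab}
For each $\eta>0$ there is $\gamma>0$ such that, for large $n$, every $\gamma$-sparse $3$-graph $\JJ$ on $[n]$ with $|\JJ|\ge(2/27-\gamma)n^3$ satisfies $|\JJ\setminus\KK_X|\le\eta n^3$ for some $X$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{rough}]
Take $\gamma$ from Lemma~\ref{stab} applied with $\eta/2$. Apply Lemma~\ref{cover} with $\delta\le\min\{\gamma,\eta/2,1/2\}$ so small that $h(\delta)\le\gamma/2$. If $\HH\in\II(n)\setminus\II(n,\eta)$, then its container $\JJ$ has fewer than $(2/27-\gamma)n^3$ edges. Choosing $\JJ$, then $\HH\cap\JJ$, then $\HH\setminus\JJ$, we find at most $2^{O(n^2)+(2/27-\gamma)n^3+h(\delta)n^3}$ such $\HH$. So $\nu=\gamma/3$ works.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{stab}]
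Call a sequence of $3$-graphs $\JJ$ with orders $n\to\infty$ \emph{admissible} if they are $o(1)$-sparse and $6|\JJ|/n^3$ converges. The limit is the \emph{density} of the sequence. By a diagonal argument there is a largest possible density $\rho\le1$, and the $3$-graphs $\KK_X$ show that $\rho\ge4/9$.

Fix any admissible sequence of density $\rho$. We show that $\rho=4/9$ and that, along a subsequence, $|\JJ\setminus\KK_X|=o(n^3)$ for suitable sets $X$. This suffices, because counterexamples to the lemma with $\gamma\to0$ and $n\to\infty$ would contain an admissible sequence of density at least $4/9$.

\medskip\noindent\textbf{Almost all degrees are equal.}
Let $d(v)$ be $2/n^2$ times the number of edges containing $v$, and fix $0<\tau<1$. Suppose that, infinitely often, at least $\tau n$ vertices have $d(v)\le\rho-\tau$. Deleting $\lfloor\tau n\rfloor$ of them and passing to a subsequence gives an admissible sequence of density at least
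\[
\frac{\rho-3\tau(\rho-\tau)}{(1-\tau)^3}>\rho,
\]
which is impossible. As $\tau$ is arbitrary and the average of $d$ tends to $\rho$, all but $o(n)$ vertices satisfy $d(v)=\rho+o(1)$, uniformly. Call these vertices \emph{typical}.

\medskip\noindent\textbf{Two double counts.}
As in \cite{FPS1}, we start from a largest neighborhood $X$ of $\JJ$. Pass to a subsequence on which $|X|/n\to\alpha$. The average neighborhood has size $(\rho+o(1))n$, so $\alpha\ge\rho$. For $y\in Y$, let $p(y)$, $q(y)$ and $r(y)$ be $n^{-2}$ times the number of ordered pairs $(u,v)$ with $uvy\in\JJ$ in $X\times X$, $X\times Y$ and $Y\times Y$, respectively. Thus $d=p+2q+r$ on $Y$. Summing $|N(uy)|\le|X|$ over $u\in X$, and then over $u\in Y\setminus\{y\}$, gives
\begin{equation}\label{codeg}
p+q\le\alpha^2+o(1),\qquad q+r\le|X||Y|/n^2\le1/4 .
\end{equation}
Write $\av f=\frac1n\sum_{y\in Y}f(y)$. Since $X$ contains $o(n^3)$ edges, summing the degrees over $X$ gives $\av{2p+q}=\rho\alpha+o(1)$. As $3p-r=2(2p+q)-d$ and $\av d=\rho(1-\alpha)+o(1)$, we get
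\begin{equation}\label{first}
\av{3p-r}=\rho(3\alpha-1)+o(1).
\end{equation}
Next, every edge $y_1y_2y_3\subset Y$ satisfies
\[
n^2\bigl(p(y_1)+p(y_2)+p(y_3)\bigr)\le2|X|^2+\bigl|\{(u,v):y_1,y_2,y_3\in N(uv)\}\bigr| .
\]
Sum this over the $\av rn^3$ ordered edges inside $Y$. By sparseness the last terms add up to $o(n^5)$. So $3\av{pr}\le2\alpha^2\av r+o(1)$, that is,
\begin{equation}\label{second}
\av{r(2\alpha^2-3p)}\ge-o(1).
\end{equation}

\medskip\noindent\textbf{Combining the counts.}
Put $\theta=2\alpha^2-\rho/2$, which is positive since $\alpha\ge\rho\ge4/9$, and put $s=p-r+\rho/2$. At a typical vertex of $Y$,
\[
s=2(p+q)-\rho/2+o(1)\qquad\text{and}\qquad s=3\rho/2-2(q+r)+o(1).
\]
So \eqref{codeg} gives $0\le s\le\theta+o(1)$, whence $|3s-\theta|\le2\theta+o(1)$. By the inequality $AB\le(A+3B)^2/12$, at such a vertex
\[
\frac\rho2(3p-r)+r(2\alpha^2-3p)
=\frac{\theta\rho}2+(3p-\theta)\Bigl(\frac\rho2-r\Bigr)
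\le\frac{\theta\rho}2+\frac{(3s-\theta)^2}{12}
\le\frac{\theta\rho}2+\frac{\theta^2}3+o(1).
\]
Apply $\av\cdot$, to which the other vertices contribute $o(1)$. By \eqref{first} and \eqref{second}, in the limit
\[
\frac{\rho^2}2(3\alpha-1)\le(1-\alpha)\Bigl(\frac{\theta\rho}2+\frac{\theta^2}3\Bigr).
\]
Let $t=2\theta/\rho=4\alpha^2/\rho-1$. Then $0<t\le9\alpha^2-1$, with equality only if $\rho=4/9$. Multiplying by $12/\rho^2$, we obtain
\begin{align*}
6(3\alpha-1)\le(1-\alpha)\,t(t+3)&\le(1-\alpha)(9\alpha^2-1)(9\alpha^2+2)\\
&=(3\alpha-1)\bigl[6-(3\alpha-2)^2(3\alpha^2+2\alpha+1)\bigr].
\end{align*}
Since $3\alpha>1$, this forces $\alpha=2/3$ and equality throughout, so $\rho=4/9$. Finally,
\[
\av p=\av{2p+q}-\av{p+q}\ge\rho\alpha-\alpha^2(1-\alpha)-o(1)=4/27-o(1).
\]
Hence $|\JJ\cap\KK_X|=\av pn^3/2\ge(2/27-o(1))n^3=|\JJ|-o(n^3)$, as required.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

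\subsection{Preliminaries}

Fix $\eps$ and $\lambda$ as in Theorem~\ref{clean}. Choose $\mu>0$ small in terms of $\eps$, then $\eta>0$ small in terms of $\mu$, and let $n$ be large. Call $X$ \emph{balanced} if $\bigl||X|-2n/3\bigr|\le\mu n$. If $|X|=xn$, then $|\KK_X|\le x^2(1-x)n^3/2$. So $|\KK_X|\le2n^3/27$ always, and there is $c_0=c_0(\mu)>0$ such that
\begin{equation}\label{unbal}
|\KK_X|\le(2/27-c_0)n^3\quad\text{if $X$ is not balanced.}
\end{equation}

The \emph{link} of a vertex $v$ in $\HH$ is the graph $L(v)=\{ab:abv\in\HH\}$. Write $L_{XX}(v)$ for its edges inside $X$, and $L_{XY}(v)$ for those between $X$ and $Y$. For each $\HH\in\II(n)$ fix a partition $(X,Y)$ with the fewest inconsistent edges, and call it \emph{the partition of $\HH$}. Moving one vertex to the other part cannot increase the number of consistent edges, so
\begin{equation}\label{opt}
|L_{XX}(x)|\le|L_{XY}(x)|\ \text{ for }x\in X,\qquad|L_{XY}(y)|\le|L_{XX}(y)|\ \text{ for }y\in Y.
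\end{equation}

\subsection{Lower-density}

Let $G$ be a graph on $[n]$. A \emph{$G$-pair} is a pair of triples $\{abc,abd\}$, where $ab$ and $cd$ are disjoint edges of $G$. Given $X$, call $G$ \emph{mixed} if it has at least $\mu^3n^2$ edges inside $X$ and at least $\mu^3n^2$ other edges.

\begin{definition}
A $3$-graph $\HH\in\II(n)$ with partition $(X,Y)$ is \emph{lower-dense} if $X$ is balanced and $\HH$ contains a $G$-pair for every mixed graph $G$.
\end{definition}

\begin{lemma}\label{dense}
For some $c=c(\mu)>0$, all but at most $2^{(2/27-c)n^3}$ members of $\II(n,\eta)$ are lower-dense.
\end{lemma}

\begin{proof}
Fix $X$ and a mixed graph $G$. Any two disjoint edges $e\subset X$ and $f\not\subset X$ of $G$ give a $G$-pair in $\KK_X$: take $(ab,cd)=(e,f)$ if $f\subset Y$, and $(ab,cd)=(f,e)$ otherwise. This gives at least $\mu^6n^4-O(n^3)$ distinct $G$-pairs. A triple belongs to at most $3n$ of them, so we can greedily select at least $\mu^6n^3/7$ of them, no two sharing a triple. Therefore at most $2^{2n^3/27}(3/4)^{\mu^6n^3/7}$ subsets of $\KK_X$ contain no $G$-pair.

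Now sum over the at most $2^{n^2}$ graphs $G$ if $X$ is balanced, and use \eqref{unbal} if it is not. For a suitable $c=c(\mu)>0$, this leaves at most $2^{(2/27-2c)n^3}$ choices for the consistent edges of a $3$-graph that has partition $(X,Y)$ and is not lower-dense. The set $X$ and the inconsistent edges can be chosen in at most $2^{n+h(\eta)n^3}\le2^{cn^3}$ ways.
\end{proof}

\begin{lemma}\label{sides}
Every lower-dense $\HH$ has the following properties.
\begin{itemize}
\item[(i)] Each neighborhood lies inside $X$ or inside $Y$, after the removal of at most $\mu n$ vertices.
\item[(ii)] For $y\in Y$, the link $L(y)$ lies inside $X$ or inside $Y$, after the removal of at most $\mu n^2$ pairs.
\item[(iii)] For $x\in X$, we have $|L_{XX}(x)|\le\mu n^2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $G$ is the complete graph on a neighborhood, then $\HH$ has no $G$-pair, as the neighborhood is independent. So $G$ is not mixed, which gives (i). If $G=L(v)$, then a $G$-pair $\{abc,abd\}$ in $\HH$ would put the edge $cdv$ inside $N(ab)$. So no link is mixed: either $|L_{XX}(v)|<\mu^3n^2$ or $|L(v)\setminus L_{XX}(v)|<\mu^3n^2$. Together with \eqref{opt}, this gives (ii) and (iii).
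\end{proof}

\subsection{Getting rid of bad sets}

Let $\HH$ have partition $(X,Y)$. A set $U$ is \emph{bad} if one of the following holds:
\begin{itemize}
\item[(a)] $U=\{y\}$, where $y\in Y$ and some $\lceil\eps n\rceil$ vertices of $X$ span no edge of $L(y)$;
\item[(b)] $U$ is an edge inside $Y$;
\item[(c)] $U$ is an edge inside $X$.
\end{itemize}

\begin{lemma}\label{bad}
For $k\in\{1,3\}$, at most $I(n-k)\,2^{(2k/9-\eps^2/3)n^2}$ lower-dense $3$-graphs have a bad set of size $k$.
\end{lemma}

\begin{proof}
The implied constants in this proof are absolute. Choose $X$, $U$ and $\HH-U$, in at most $2^{O(n)}I(n-k)$ ways. It remains to choose the links of the vertices of $U$. Note that $|X|^2/2$ and $|X||Y|$ are both $(2/9+O(\mu))n^2$, while $|Y|^2/2=(1/18+O(\mu))n^2$.

In cases (a) and (b), first choose the pairs removed from these links in Lemma~\ref{sides}(ii), in $2^{O(h(\mu))n^2}$ ways. What is left of each link lies inside $X$ or inside $Y$. In case (a) it can be chosen in at most
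\[
2^{|Y|^2/2}+2^n\,2^{\binom{|X|}2-\binom{\lceil\eps n\rceil}2}=2^{(2/9-\eps^2/2+O(\mu))n^2}
\]
ways. In case (b) no pair belongs to all three links, since its neighborhood would contain $U$. According to whether or not all three remainders lie inside $X$, the number of choices is at most
\[
7^{|X|^2/2}+7\cdot2^{|X|^2+|Y|^2/2}=7^{(2/9+O(\mu))n^2}.
\]

In case (c) the links are determined by the graphs $L_{XX}(u)$ and the sets $N(uy)$, for $u\in U$ and $y\in Y$. By Lemma~\ref{sides}(i) and (iii), we can choose these graphs, and the vertices removed from these sets, in $2^{O(h(\mu))n^2}$ ways. For fixed $y$ the three sets $N(uy)$ have no common vertex $w$, since otherwise $U\subset N(yw)$. So, as in (b), their remainders can be chosen in at most $7^{|X|}+7\cdot2^{2|X|+|Y|}\le2\cdot7^{|X|}$ ways. The product over $y\in Y$ is again $7^{(2/9+O(\mu))n^2}$.

Since $\frac29\log7<0.63<\frac23-\eps^2/2$, in each case the links can be chosen in at most $2^{(2k/9-\eps^2/2+O(h(\mu)))n^2}$ ways. The lemma follows, as $\mu$ is small in terms of $\eps$.
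\end{proof}

\subsection{Getting rid of the remaining inconsistent edges}

\begin{lemma}\label{shadow}
Let $X$ be balanced. The number of $\HH\in\II(n)$ with partition $(X,Y)$ that have an inconsistent edge but no bad set is $O(2^{-2\lambda n})\,2^{|\KK_X|}$, uniformly in $X$.
\end{lemma}

\begin{proof}
Each inconsistent edge has the form $xyz$ with $x\in X$ and $y,z\in Y$. Let $G$ be the bipartite \emph{shadow graph} formed by the pairs $xy$ and $xz$ from all these edges, and let $g=|G|\ge2$. For such an edge, $N(xy)$ is independent and contains $z$, so $N(xy)\cap X$ spans no edge of $L(z)$. As $\{z\}$ is not bad, we conclude that
\begin{equation}\label{small}
|N(xy)\cap X|<\eps n\quad\text{for all }xy\in G.
\end{equation}

Given $g$, fix $G$, in at most $n^{2g}$ ways. A triple contains at most two edges of $G$. Let $t_1$ and $t_2$ count the consistent and the inconsistent triples, respectively, that contain two. Each edge of $G$ meets at most $\min\{g,n\}$ others, so $t_1+t_2\le g\min\{g,n\}/2$.

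The inconsistent edges of $\HH$ can be chosen in at most $2^{t_2}$ ways. Exactly $g(|X|-1)-t_1$ consistent triples contain an edge of $G$, and by \eqref{small} the edges of $\HH$ among them can be chosen in at most $2^{h(\eps)ng}$ ways. Choosing the other consistent triples freely, we find that $G$ accounts for at most
\[
2^{|\KK_X|-g(|X|-1)+t_1+t_2+h(\eps)ng}
\]
$3$-graphs. Now $|X|-1-h(\eps)n-2\log n\ge\lambda n$ and $3/5\le\lambda<2/3$. So the total number, divided by $2^{|\KK_X|}$, is at most
\[
\sum_{g\ge2}2^{-g(\lambda n-\min\{g,n\}/2)}
\le\sum_{g=2}^{13}2^{g^2/2-2\lambda n}+\sum_{g\ge14}2^{-gn/10}=O(2^{-2\lambda n}).\qedhere
\]
\end{proof}

\subsection{Completing the proofs of Theorems~\ref{main} and~\ref{clean}}

By Section~\ref{sec:lower}, $b(n)=2n^3/27-n^2/9+O(n)$. So \eqref{SZ} gives, for fixed $c>0$, fixed $k$ and large $n$,
\begin{equation}\label{growth}
2^{(2/27-c)n^3}\le2^{-2n}Z(n),\qquad S(n-k)\le2^{-2kn^2/9+O(n)}S(n).
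\end{equation}

\begin{proof}[Proof of Theorem~\ref{clean}]
Let $\HH\in\II(n,\eta)$ fail to be semi-bipartite. Then $\HH$ is not lower-dense, or it is lower-dense and has a bad set, or it is counted in Lemma~\ref{shadow} for some balanced $X$. Add the bounds from Lemmas~\ref{dense}, \ref{bad} and~\ref{shadow}, using \eqref{growth} to absorb the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only the upper bound remains. Put $R(n)=I(n)/S(n)$. By Theorems~\ref{rough} and~\ref{clean} and by \eqref{growth}, for large $n$,
\begin{equation}\label{rec}
R(n)\le1+O(2^{-2\lambda n})\frac{Z(n)}{S(n)}+2^{-\eps^2n^2/4}\bigl(R(n-1)+R(n-3)\bigr).
\end{equation}
Since $Z(n)\le2^nS(n)$ and $2\lambda\ge6/5$, the middle term is $O(2^{-n/5})$. Thus $R(n)\le2+\frac12\max_{m<n}R(m)$ for large $n$, and so $R$ is bounded. Substituting this back into \eqref{rec} gives
\begin{equation}\label{final}
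I(n)-S(n)=O(2^{-2\lambda n})Z(n)=O(2^{-n/5})S(n).
\end{equation}
A large enough $C$ also covers the finitely many remaining $n$.
\end{proof}

\subsection{The correct exponent}\label{sec:sharp}

The last step of \eqref{final} is wasteful, and avoiding it gives a sharp result.

\begin{proposition}
$I(n)-S(n)=2^{-(4/3+o(1))n}S(n)$.
\end{proposition}

\begin{proof}
Let $X$ be balanced. Call $\HH\subset\KK_X$ \emph{full} if every pair meeting $X$ has at least three neighbors. Each such pair lies in at least $n/4$ consistent triples, so by a union bound at least half of the subsets of $\KK_X$ are full. Fix $x\in X$ and distinct $y,z\in Y$. From a full $\HH$, form $\HH'$ by deleting the edges that contain $xy$ or $xz$, and then adding $xyz$. Every neighborhood of $\HH'$ lies in one of the independent sets $X$ and $Y$, so $\HH'\in\II(n)$. In both $\HH$ and $\HH'$, the set $Y$ is the union of the pairs with empty neighborhood. Hence each of these $3$-graphs determines $X$.

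Suppose that $\HH'$ is semi-bipartite, with partition $(X',Y')$. No vertex lies in all edges, so $|Y'|\ge2$. Pairs in $Y'$ have empty neighborhoods, so $Y'\subset Y$. Each vertex of $Y$ forms an edge with two vertices of $X$, so $Y'=Y$. This contradicts $xyz\in\HH'$.

By \eqref{unbal} and \eqref{growth}, the balanced sets contribute at least half of $Z(n)$. Each $\HH'$ arises from at most $2^{2|X|}$ full $3$-graphs. Therefore
\[
Z(n)/4\le S(n)\le Z(n)\qquad\text{and}\qquad I(n)-S(n)\ge2^{-(4/3+2\mu)n}Z(n)/4 .
\]
Combine these with the first estimate in \eqref{final}, and let $\eps$ and $\mu$ tend to $0$.
\end{proof}

\end{document}
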